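\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}

\begin{document}

\title[Diameter bounds for compact shrinking solitons]
{Diameter bounds for compact shrinking Ricci solitons beyond the
Bakry-\'Emery comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is proved that a compact non-Einstein $n$-dimensional Ricci soliton
$\Ric+\Hess(f)=\gamma g$ has diameter greater than $D_n/\sqrt\gamma$, where
$D_n$ is determined by Kr\"oger's $n$-dimensional model. In every dimension
this exceeds the bound given by the sharp eigenvalue comparison for
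Bakry-\'Emery manifolds. The estimate holds for Ricci-harmonic solitons too,
and for these $D_n$ is the best constant. For K\"ahler-Ricci solitons the bound
is raised to $\pi/\sqrt\gamma$.
\end{abstract}

\keywords{shrinking Ricci soliton, K\"ahler-Ricci soliton, Ricci-harmonic
soliton, diameter bound}

\subjclass{Primary 53C21, Secondary 53C25}

\maketitle

\section{Introduction}

The aim of this paper is to raise the known lower bounds for the diameter of a
compact shrinking Ricci soliton. All manifolds are connected and without
boundary.

\begin{definition}\label{def}
A Riemannian manifold $(M^n,g)$ with a smooth function $f$ is a
\textbf{gradient shrinking Ricci soliton} if
\begin{equation}\label{soliton}
  \Ric(g)+\Hess(f)=\gamma g
\end{equation}
for a constant $\gamma>0$. More generally \cite{Muller}, it is a
\textbf{shrinking Ricci-harmonic soliton} if there is a smooth map $\Psi$ from
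$M$ to a Riemannian manifold $(M',h)$, with tension field $\tau(\Psi)$, such
that
\begin{equation}\label{RH}
  \Ric(g)+\Hess(f)=\gamma g+\Psi^*h,\qquad \tau(\Psi)=d\Psi(\nabla f).
\end{equation}
A soliton is \textbf{nontrivial} if $f$ is not constant.
\end{definition}

By work of Hamilton \cite{Ham93}, Ivey \cite{Ivey} and Perelman
\cite{Perelman}, every compact non-Einstein Ricci soliton has the form
(\ref{soliton}) and has $n\ge4$. The first examples, due to Koiso
\cite{Koiso90} and Cao \cite{Cao96}, are K\"ahler. A locally irreducible
non-K\"ahler example was given recently by Buttsworth and Wood \cite{BW}.

Let $d_g$ be the diameter of a nontrivial compact Ricci soliton. Futaki and
Sano \cite{FS} proved $\sqrt\gamma\,d_g\ge10\pi/13=2.416\ldots$. The constant
was raised to $\sqrt{2/3}\,\pi=2.565\ldots$ by Andrews and Ni \cite{AN} and to
$2(\sqrt2-1)\pi=2.602\ldots$ by Futaki, Li and Li \cite{FLL}. Tadano
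\cite{Tadano} extended the last bound to Ricci-harmonic solitons. These papers
all combine the fact that $2\gamma$ is an eigenvalue of $-\Delta_f$, where
$\Delta_f=\Delta-\nabla f\cdot\nabla$, with an eigenvalue estimate valid
whenever $\Ric+\Hess(f)\ge\gamma g$. The best such estimate is the comparison
with the Ornstein-Uhlenbeck operator on an interval (\cite{CW}, \cite{BQ},
\cite{AN}), which Andrews and Ni showed to be sharp in each dimension $n\ge3$.
It gives the implicit bound noted in Section 4 of \cite{AN}, namely
\begin{equation}\label{OU}
  \sqrt\gamma\,d_g\ge D_\infty=2.6138\ldots,
\end{equation}
where $D_\infty/2$ is the first positive critical point of an odd nonzero
solution of $u''-ru'+2u=0$. To our knowledge (\ref{OU}) is the strongest bound
available so far.

For $n\ge3$ let $u$ be the solution of
\begin{equation}\label{model}
  u''-\sqrt{n-1}\,\tan\Bigl(\frac r{\sqrt{n-1}}\Bigr)u'+2u=0,
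  \qquad u(0)=0,\quad u'(0)=1,
\end{equation}
and let $D_n/2$ be the first positive zero of $u'$. We shall see that
\begin{equation}\label{values}
  D_n>D_\infty+\frac1{11(n-1)},\quad
  D_4=2.663\ldots,\quad D_5=2.649\ldots,\quad D_6=2.641\ldots.
\end{equation}
Denote by $\delta_f$ the distance between the sets $\{f=\min f\}$ and
$\{f=\max f\}$. Our main results are the next three theorems.

\begin{theorem}\label{main}
Let $(M^n,g,f)$, $n\ge4$, be a nontrivial compact Ricci soliton satisfying
(\ref{soliton}). Then
\begin{equation}\label{mainineq}
  d_g\ge\delta_f>\frac{D_n}{\sqrt\gamma}.
\end{equation}
\end{theorem}

\begin{theorem}\label{kahler}
If in addition $g$ is K\"ahler, then
$$
  d_g\ge\delta_f>\frac{\pi}{\sqrt\gamma}.
$$
The infimum of $\sqrt\gamma\,\delta_f$ over nontrivial compact K\"ahler-Ricci
solitons of all dimensions is equal to $\pi$.
\end{theorem}

\begin{theorem}\label{sharp}
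For each $n\ge3$, (\ref{mainineq}) holds for all nontrivial compact
$n$-dimensional shrinking Ricci-harmonic solitons, and the infimum of
$\sqrt\gamma\,d_g$ over these solitons is equal to $D_n$.
\end{theorem}

Thus a compact shrinking Ricci soliton with $d_g\le D_n/\sqrt\gamma$ is
Einstein. Up to diameter $\pi/\sqrt\gamma$ we have the following gap result.

\begin{corollary}\label{holonomy}
If a nontrivial compact Ricci soliton has $d_g\le\pi/\sqrt\gamma$, then exactly
one de Rham factor of its universal cover is non-Einstein, and the holonomy
group of that factor is the full special orthogonal group.
\end{corollary}

We do not determine the best diameter constant for Ricci solitons themselves,
and outside the K\"ahler case the gain over (\ref{OU}) tends to zero as
$n\to\infty$. Theorem \ref{sharp} shows, however, that $D_n$ cannot be improved
using only the relations $\Ric+\Hess(f)\ge\gamma g$ and $\Delta_ff=-2\gamma f$.

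The equation (\ref{model}) is the model of Kr\"oger \cite{Kroger} and
Bakry-Qian \cite{BQ} for the ordinary Laplacian on $n$-manifolds with
$\Ric\ge g$. Their theorems do not give (\ref{mainineq}), because for
nonconstant $f$ the operator $\Delta_f$ satisfies no curvature-dimension
inequality with dimension $n$. What we exploit is that the weight and the
eigenfunction are the same function.

The proof has two parts. First we derive a differential inequality for the
maximum $w$ of $|\nabla f|$ on the level sets of $f$. The use of such maxima
goes back to Zhong and Yang \cite{ZY} and also appears in \cite{FS}. The
inequality differs from Kr\"oger's by a nonlinear term of indefinite sign. In
the second part we integrate it against a suitable function of $w$, and the
harmful part of that term becomes a total derivative. For the linear model
equations, integration against powers of $u'$ followed by Wirtinger's
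inequality was used by Shi and Zhang \cite{SZ} and in \cite{FLL}.

Section 2 contains the differential inequalities, and section 3 their
integration. The lower bounds and Corollary \ref{holonomy} are deduced in
section 4. The two infima are computed in section 5.

\section{A gradient profile for the potential function}

We begin with a form of the eigenfunction lemma of \cite{FS} and \cite{Tadano}
which includes a converse.

\begin{lemma}\label{eigen}
Let $(M,g)$ be compact, $f\in C^\infty(M)$, $\gamma>0$ and
$E:=\Ric+\Hess(f)-\gamma g$.
\begin{enumerate}
\item If (\ref{RH}) holds, in particular if (\ref{soliton}) holds, then $E\ge0$,
and $\Delta_ff=-2\gamma f$ after a constant is added to $f$.
\item If $E>0$ and $\Delta_ff=-2\gamma f$, then (\ref{RH}) holds with
$(M',h)=(M,E)$ and $\Psi=\mathrm{id}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a symmetric $2$-tensor $b$ put
$\beta(b)=\mathrm{div}\,b-\frac12d(\mathrm{tr}\,b)-b(\nabla f,\cdot)$. The
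contracted Bianchi identity and
$\mathrm{div}\,\Hess(f)=d\Delta f+\Ric(\nabla f,\cdot)$ give
$$
  \beta(E)=\tfrac12\,d(\Delta f-|\nabla f|^2+2\gamma f).
$$
For any map $\Psi$, the symmetry of $\nabla d\Psi$ gives
$$
  \beta(\Psi^*h)=h\bigl(\tau(\Psi)-d\Psi(\nabla f),\,d\Psi(\cdot)\bigr).
$$
Both assertions follow by comparing these formulas.
\end{proof}

Part (2) is a weighted version of the harmonicity of
$\mathrm{id}:(M,g)\to(M,\Ric)$ when $\Ric>0$; see \cite{DK}.

Replacing $g$ by $\gamma g$ we may take $\gamma=1$. For the rest of this section
$M^n$ is compact, $n\ge3$, $m:=n-1$, and $f$ is a nonconstant function with
\begin{equation}\label{hyp}
  \Ric+\Hess(f)\ge g,\qquad \Delta_ff=-2f.
\end{equation}
Put $t_-=\min f$, $t_+=\max f$ and
$$
  \varphi(t):=\max\{|\nabla f|^2(q)\mid f(q)=t\},\qquad t\in[t_-,t_+].
$$
Recall that a function of $t$ is locally semiconvex if locally it becomes convex
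when some multiple of $t^2$ is added. Such a function is locally Lipschitz and
has one-sided derivatives everywhere. It has a second order Taylor expansion
almost everywhere, and its distributional second derivative is the sum of the
pointwise one and a nonnegative singular measure.

\begin{lemma}\label{regular}
The function $\varphi$ is continuous and vanishes at $t_\pm$. On $(t_-,t_+)$ it
is positive and locally semiconvex.
\end{lemma}

\begin{proof}
By compactness $\varphi$ is upper semicontinuous. It is nonnegative and zero at
$t_\pm$, hence continuous there.

Let $t_0\in(t_-,t_+)$. If $t_0\ge0$, take a geodesic ball in $\{f>t_0\}$, of
radius less than the injectivity radius, whose boundary meets $\{f=t_0\}$. On
this ball $\Delta_ff<0$, so by Hopf's lemma $\nabla f\neq0$ at the point of
contact. If $t_0<0$, argue in the same way with $\{f<t_0\}$. Thus
$\varphi(t_0)>0$.

Let $q$ realize $\varphi(t_0)$, and let $\zeta$ be the integral curve of
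$\nabla f/|\nabla f|^2$ with $\zeta(t_0)=q$. Since $f(\zeta(t))=t$, the smooth
function $|\nabla f|^2(\zeta(t))$ touches $\varphi$ from below at $t_0$. So
$\varphi$ is also lower semicontinuous. When $t_0$ ranges over a compact
subinterval, $q$ therefore stays in a compact set of regular points of $f$. The
touching functions then exist on intervals of uniform size and have uniformly
bounded second derivatives. This gives the semiconvexity.
\end{proof}

\begin{lemma}\label{bochner}
For almost every $t\in(t_-,t_+)$,
\begin{equation}\label{phi1}
  \tfrac12\varphi\varphi''-t\varphi'+\varphi\ge
  \tfrac14\varphi'^2+\frac1m\bigl(\varphi-2t-\tfrac12\varphi'\bigr)^2.
\end{equation}
If $(g,J)$ is K\"ahler and $\Hess(f)$ is $J$-invariant, then almost everywhere
\begin{equation}\label{phi2}
  \tfrac12\varphi\varphi''-t\varphi'+\varphi\ge
  \tfrac12\varphi'^2+\frac1{n-2}(\varphi-2t-\varphi')^2.
\end{equation}
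\end{lemma}

\begin{proof}
Suppose that $\varphi$ has a second order expansion at $t$, and let $q$ realize
$\varphi(t)$. The function $|\nabla f|^2-\varphi(f)$ attains its maximum $0$ at
$q$. Hence at $q$, with $e_1=\nabla f/|\nabla f|$,
$$
  \Hess(f)(e_1)=\tfrac12\varphi'e_1,\qquad
  \Delta_f|\nabla f|^2\le\varphi''|\nabla f|^2+\varphi'\Delta_ff
  =\varphi\varphi''-2t\varphi'.
$$
On the other hand, the Bochner formula and (\ref{hyp}) give
\begin{align*}
  \tfrac12\Delta_f|\nabla f|^2
  &=|\Hess(f)|^2+\nabla\Delta_ff\cdot\nabla f
    +(\Ric+\Hess(f))(\nabla f,\nabla f)\\
  &\ge|\Hess(f)|^2-|\nabla f|^2.
\end{align*}
So the left side of (\ref{phi1}) is at least $|\Hess(f)|^2(q)$. At $q$ the
Hessian has trace $\varphi-2t$ and has the eigenvalue $\varphi'/2$. The
Cauchy-Schwarz inequality for the other $m$ eigenvalues gives (\ref{phi1}). In
the $J$-invariant case $Je_1$ is a second eigenvector with eigenvalue
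$\varphi'/2$, and the same argument gives (\ref{phi2}).
\end{proof}

We now pass to the variable
$$
  x=\int_{t_-}^t\varphi^{-1/2},\qquad
  0\le x\le L:=\int_{t_-}^{t_+}\varphi^{-1/2}.
$$
Along a unit speed curve the derivative of $f$ is at most $\sqrt{\varphi(f)}$ in
absolute value. If $t_-<t_1<t_2<t_+$, a curve from $\{f=t_-\}$ to $\{f=t_+\}$
has a subarc in $f^{-1}([t_1,t_2])$ joining the levels $t_1$ and $t_2$. Its
length is thus at least $\int_{t_1}^{t_2}\varphi^{-1/2}$. It follows that $L$ is
finite and
\begin{equation}\label{Ldelta}
  L\le\delta_f.
\end{equation}
Let $t=F(x)$ be the inverse function and put $w:=F'=\sqrt{\varphi(F)}$. For a
function $T$ of locally bounded variation, $dT$ denotes its distributional
derivative.

\begin{proposition}\label{profile}
The function $w=F'$ is continuous on $[0,L]$, zero at both ends, and positive and
locally semiconvex on $(0,L)$. As measures on $(0,L)$,
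\begin{equation}\label{T}
  dT\ge\Bigl(1+\frac{(T-w)^2}m\Bigr)dx,\qquad\text{where }
  T:=\frac{w'+2F}w.
\end{equation}
In the $J$-invariant case we also have
\begin{equation}\label{Z}
  dZ\ge\frac{(1-2Z)^2}{n-2}\,w\,dx,\qquad\text{where }
  Z:=\frac{w'+F}{w^2}.
\end{equation}
\end{proposition}

\begin{proof}
The change of variable is an increasing $C^1$ diffeomorphism of the open
intervals, and $w'=\frac12\varphi'(F)$. So the first assertion follows from
Lemma \ref{regular}. As functions of $t$ we have
$T=(\varphi'/2+2t)/\sqrt\varphi$ and $Z=(\varphi'/2+t)/\varphi$, so the singular
parts of $dT$ and $dZ$ are nonnegative. Almost everywhere, (\ref{phi1}) and
(\ref{phi2}) give respectively
\begin{align*}
  \sqrt\varphi\,\frac{dT}{dt}
  &=\frac{\frac12\varphi\varphi''-t\varphi'+2\varphi-\frac14\varphi'^2}{\varphi}
  \ge1+\frac{(\sqrt\varphi-T)^2}m,\\
  \frac{dZ}{dt}
  &=\frac{\frac12\varphi\varphi''-t\varphi'+\varphi-\frac12\varphi'^2}{\varphi^2}
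  \ge\frac{(1-2Z)^2}{n-2}.
\end{align*}
Since $dt=w\,dx$, the proposition follows.
\end{proof}

\section{Length estimates for the profile}

We show here that (\ref{T}) forces $L>D_n$ and that (\ref{Z}) forces $L>\pi$.
We first study the model (\ref{model}). For $m=n-1\ge2$ and
$0\le r<\pi\sqrt m/2$ put
$$
  S=\sqrt m\tan(r/\sqrt m),\qquad\sigma=\cos^m(r/\sqrt m),\qquad v=u'.
$$
Then
\begin{equation}\label{rules}
  S'=1+\frac{S^2}m,\qquad\sigma'=-S\sigma,\qquad v'=Sv-2u,\qquad
  (\sigma v)'=-2\sigma u.
\end{equation}

\begin{lemma}\label{modellemma}
The function $v$ has a first zero $a=D_n/2$ in $(0,\pi\sqrt m/2)$. On $[0,a)$
the functions $Q:=2u/v$ and $P:=-v'/v=Q-S$ satisfy $Q\ge2S$ and $P\ge S$. The
map $\sqrt{1-v}:[0,a]\to[0,1]$ is a $C^1$ diffeomorphism.
\end{lemma}

\begin{proof}
The function $u_0=\sin(r/\sqrt m)$ solves $(\sigma u_0')'=-\frac nm\sigma u_0$,
and $n/m<2$. Suppose that $v$ has no zero. Then $u>0$ for $r>0$, and
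$W=\sigma(u'u_0-uu_0')$ satisfies $W(0)=0$ and $W'=-(2-n/m)\sigma uu_0<0$. Since
$(u/u_0)'=W/(\sigma u_0^2)$ and $1/\sigma$ is not integrable at $\pi\sqrt m/2$,
the function $u$ becomes negative. This is a contradiction.

By (\ref{rules}) we have $Q'=2+Q(Q-S)$, and so
$$
  (Q-2S)'=(Q+S)(Q-2S)+2(1-1/m)S^2.
$$
As $Q(0)=S(0)=0$, this gives $Q\ge2S$, that is, $P\ge S$. Together with
$v'(a)=-2u(a)$ it shows that $v'<0$ on $(0,a]$. The last assertion follows
because $v(0)=1$, $v'(0)=0$ and $v''(0)=-1$.
\end{proof}

The multiplier for (\ref{T}) will be the function
$$
  G(r):=\frac1{S'(r)}\int_r^a2\sigma uvS',\qquad0\le r\le a.
$$
Since $S''=2SS'/m$, it satisfies
\begin{equation}\label{G}
  G'=-2\sigma uv-\frac2mSG,\qquad G(a)=0.
\end{equation}
We also put
$$
  A:=-2\sigma uv'-\frac{GS^2}m,\qquad B:=2\sigma v^2-G.
$$

\begin{lemma}\label{multiplier}
\begin{enumerate}
\item We have $0<G\le\sigma v^2$ on $[0,a)$, and $A>0$ on $(0,a)$.
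\item The sum $A+B$ is a positive constant $c$, and $\int_0^aA=ca/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $G>0$ on $[0,a)$. We have $(\sigma v^2)'=-\sigma v^2(2Q-S)$ and
$2\sigma uv=\sigma v^2Q$. Hence
$$
  \bigl((\sigma v^2-G)S'\bigr)'=\sigma v^2S'\Bigl(-Q+S+\frac{2S}m\Bigr)\le0,
$$
because $Q\ge2S$ and $m\ge2$. Since $\sigma v^2-G$ vanishes at $a$, it is
nonnegative. On $(0,a)$ it follows that
$$
  A\ge\sigma v^2(PQ-S^2/m)\ge\sigma v^2S^2(2-1/m)>0.
$$

(2) We have $A+B=2\sigma(v^2-uv')-GS'$. From (\ref{rules}) and
$v''=(S'-2)v+Sv'$ we get
$$
  \bigl(2\sigma(v^2-uv')\bigr)'=-2\sigma uvS'=(GS')'.
$$
So $A+B$ is constant, and its value at $a$ is $c=4\sigma(a)u(a)^2>0$. Similarly
$$
  (GS-2\sigma uv)'=2\sigma u(2u-Sv)-\frac{GS^2}m+G-2\sigma v^2=A-B.
$$
As $GS-2\sigma uv$ vanishes at $0$ and at $a$, we get
$\int_0^aA=\int_0^aB=ca/2$.
\end{proof}

Now let $F$ and $w$ be as in Proposition \ref{profile}, and put $s:=\max w$. For
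$0<\varepsilon<s$ let $x_1$ and $x_2$ be the smallest and the largest solution
of $w=\varepsilon$. Then
\begin{equation}\label{ends}
  w'(x_1-)\ge0\ge w'(x_2+),\qquad0<F(x_2)-F(x_1)\le sL,
\end{equation}
and $[x_1,x_2]$ increases to $(0,L)$ as $\varepsilon\to0$.

\begin{proposition}\label{length}
The inequality (\ref{T}) implies $L>D_n$.
\end{proposition}

\begin{proof}
Define $\rho:(0,L)\to[0,a)$ by $w=s\,v(\rho)$. We first check that $\rho$ is
locally Lipschitz. Put $\psi=s-w\ge0$. On a compact subinterval, the
semiconvexity of $w$ gives constants $C,\eta_0>0$ such that
$$
  0\le\psi(x+\eta)\le\psi(x)+\psi'(x)\eta+C\eta^2\qquad(|\eta|\le\eta_0)
$$
wherever $\psi'(x)$ exists. Since $\psi'$ is bounded there, we may enlarge $C$
and take $\eta=-\psi'(x)/(2C)$. This gives $\psi'^2\le4C\psi$. So $\sqrt\psi$ is
locally Lipschitz, and by Lemma \ref{modellemma} so is $\rho$.

From here on $u,v,\sigma,S,P,Q,G,A,B$ are evaluated at $\rho(x)$. Put $H=T-w$.
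Almost everywhere $w'/w=-P\rho'$, and therefore
\begin{equation}\label{Trho}
  \frac{2F}w=T+P\rho'.
\end{equation}
Consider the function of locally bounded variation
$$
  Y:=GT-\frac2sF\sigma v+I(\rho),\qquad\text{where }
  I(r):=\frac{2s}m\int_0^rGSv.
$$
By (\ref{T}), (\ref{G}), (\ref{rules}) and (\ref{Trho}), its three terms satisfy
\begin{align*}
  d(GT)&\ge\Bigl(G+\frac{GH^2}m-2\sigma uvT\rho'-\frac2mGST\rho'\Bigr)dx,\\
  d\Bigl(-\frac2sF\sigma v\Bigr)
  &=\bigl(-2\sigma v^2+2\sigma uv(T+P\rho')\rho'\bigr)dx,\\
  d\,I(\rho)&=\frac2mGSw\rho'\,dx.
\end{align*}
We add these, complete the square in $H$, and use $2\sigma uvP=A+GS^2/m$ and
$B=c-A$. The result is
\begin{equation}\label{dY}
  dY\ge\Bigl(A\rho'^2-B+\frac Gm(H-S\rho')^2\Bigr)dx
  =\bigl(2A|\rho'|-c+\mathcal E\bigr)dx,
\end{equation}
where
$$
  \mathcal E:=A(1-|\rho'|)^2+\frac Gm(H-S\rho')^2\ge0.
$$

We integrate (\ref{dY}) over $[x_1,x_2]$. At both end points $\rho$ takes the
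same value $r_\varepsilon$, with $v(r_\varepsilon)=\varepsilon/s$. So the terms
$I(\rho)$ cancel. By (\ref{ends}) the second term of $Y$ contributes a negative
amount, and $T(x_2+)-T(x_1-)\le2sL/\varepsilon$. Also
$G(r_\varepsilon)\le\varepsilon^2/s^2$ by Lemma \ref{multiplier}. Hence
$$
  Y(x_2+)-Y(x_1-)\le\frac{2L\varepsilon}s.
$$
Since $\rho$ vanishes somewhere between $x_1$ and $x_2$, we have
$\int_{x_1}^{x_2}A|\rho'|\,dx\ge2\int_0^{r_\varepsilon}A(r)\,dr$. Letting
$\varepsilon\to0$ and using Lemma \ref{multiplier} (2), we obtain
$$
  c\,(L-2a)\ge\int_0^L\mathcal E\,dx.
$$

It remains to exclude that $\mathcal E=0$ almost everywhere. Suppose this holds,
and take an interval $(0,x_0)$ on which $\rho>0$. Almost everywhere on it
$|\rho'|=1$ and $H=S\rho'$. By (\ref{Trho}) the second equation reads
$$
  2F-w^2=wQ\rho'=2s\,u(\rho)\rho'.
$$
Thus $\rho'$ agrees almost everywhere with a continuous function, and so it is
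the constant $1$ or $-1$ on $(0,x_0)$. Differentiating the last equation gives
$2w-2ww'=2s\,v(\rho)=2w$. Then $w$ is constant on $(0,x_0)$, which is impossible
because $w$ is positive there and $w(0)=0$. Hence $L>2a=D_n$.
\end{proof}

\begin{proposition}\label{lengthK}
The inequality (\ref{Z}) implies $L>\pi$.
\end{proposition}

\begin{proof}
This time put $Y:=w^3Z-3Fw=ww'-2Fw$. Then
$$
  dY=w^3\,dZ+3(w'^2-w^2)\,dx,
$$
and $Y(x_2+)-Y(x_1-)\le0$ by (\ref{ends}). Integrating over $[x_1,x_2]$ and
letting $\varepsilon\to0$, we get
$$
  \int_0^Lw'^2\,dx+\frac1{3(n-2)}\int_0^Lw^4(1-2Z)^2\,dx\le\int_0^Lw^2\,dx.
$$
In particular $w\in H^1_0(0,L)$, and Wirtinger's inequality gives $L\ge\pi$. If
$L=\pi$, then $w=s\sin x$ and $Z=1/2$. The first equation makes $w'+F$ constant,
while the second says that $w'+F=w^2/2$. This is a contradiction.
\end{proof}

We close the section by verifying (\ref{values}).

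\begin{lemma}\label{explicit}
For $n\ge3$ we have $D_n>D_\infty+1/(11m)$.
\end{lemma}

\begin{proof}
Put $\omega=\sqrt{3/2}$. The function $y=v\sqrt\sigma$ satisfies
$$
  y''=(V-\omega^2)y,\qquad y(0)=1,\quad y'(0)=0,\qquad
  V=\Bigl(\frac14+\frac1{2m}\Bigr)S^2.
$$
For the Ornstein-Uhlenbeck model the corresponding function is
$$
  y_\infty=e^{-r^2/4}\Bigl(1-\sum_{j\ge1}\frac{r^{2j}}{(2j-1)2^jj!}\Bigr).
$$
It solves the same problem with $V_\infty=r^2/4$, and its first zero is
$a_\infty=D_\infty/2$. We have $V-V_\infty\ge r^2/(2m)$. By Sturm comparison
$\pi/(2\omega)<a_\infty<a$, with $y\ge y_\infty$ on $[0,a_\infty]$ and
$y_\infty\ge\cos\omega r$ on $[0,\pi/(2\omega)]$.

Both $y$ and $y_\infty$ decrease up to their first zeros. Hence
$(y'^2+\omega^2y^2)'=2Vyy'\le0$, so that $|y'|\le\omega$ on $[0,a]$. Likewise
$|y_\infty'|\le\omega$ on $[0,a_\infty]$. The Wronskian identity now gives
\begin{align*}
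  \omega^2(a-a_\infty)&\ge y(a_\infty)|y_\infty'(a_\infty)|
  =\int_0^{a_\infty}(V-V_\infty)yy_\infty\,dr\\
  &\ge\frac1{2m}\int_0^{\pi/(2\omega)}r^2\cos^2\omega r\,dr
  =\frac1{2m\omega^3}\Bigl(\frac{\pi^3}{48}-\frac\pi8\Bigr).
\end{align*}
The lemma follows since $\omega^{-5}(\pi^3/48-\pi/8)>0.091>1/11$.
\end{proof}

\begin{remark}
In the variable $z=m\sin^2(r/\sqrt m)$, the power series solution of
(\ref{model}) gives $v=\cos(r/\sqrt m)\,(1-\sum_{j\ge1}\alpha_jz^j)$, where
$$
  \alpha_1=\frac{m-1}{2m},\qquad
  \frac{\alpha_{j+1}}{\alpha_j}=\frac{2j-1+(2j+1)^2/m}{(2j+1)(2j+2)}
  <\frac1m+\frac1{2j+2}.
$$
The series has positive terms and a geometrically bounded tail. The root of
$\sum\alpha_jz^j=1$ is approximately $1.4506$, $1.5125$, $1.5504$ for $n=4,5,6$.
For $m=\infty$, where $z=r^2$, it lies between $1.7080$ and $1.7081$. This gives
the decimals in (\ref{OU}) and (\ref{values}).
\end{remark}

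\section{Proof of the lower bounds}

\begin{proof}[Proof of the inequalities in Theorems \ref{main}, \ref{kahler} and
\ref{sharp}]
We rescale so that $\gamma=1$. By Lemma \ref{eigen} (1), a nontrivial compact
Ricci soliton or Ricci-harmonic soliton satisfies (\ref{hyp}) once $f$ is
normalized. Then (\ref{Ldelta}) and Propositions \ref{profile} and \ref{length}
give
$$
  d_g\ge\delta_f\ge L>D_n.
$$
For a K\"ahler-Ricci soliton $\Hess(f)=g-\Ric$ is $J$-invariant, so Proposition
\ref{lengthK} gives $L>\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{holonomy}]
Let $\gamma=1$. The fundamental group of a shrinking Ricci soliton is finite
\cite{Wylie}, so the universal cover is compact. Passing to it does not change
$\delta_f$, since paths can be lifted. Let $M_1\times\dots\times M_k$ be its de
Rham decomposition. The mixed components of $\Hess(f)=g-\Ric$ vanish. Hence
$f=\sum f_i$, where each $(M_i,f_i)$ is a soliton, and
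$\sum\delta_{f_i}^2=\delta_f^2\le\pi^2$.

By Theorem \ref{main} each nontrivial factor has
$\delta_{f_i}^2>2.6^2>\pi^2/2$, so there is exactly one. It is not Einstein,
since otherwise $\Delta f_i$ would be constant, and so would $f_i$. By Berger's
classification \cite[Chapter 10]{Besse}, a simply connected irreducible manifold
which is not Einstein either is K\"ahler or has full special orthogonal
holonomy. Theorem \ref{kahler} excludes the first case.
\end{proof}

\section{Proof of optimality}

\begin{proof}[End of the proof of Theorem \ref{sharp}]
We start from thin rotationally symmetric spheres, of the kind used to test
eigenvalue estimates (compare Section 2 of \cite{AN}). The potential is then
obtained by bifurcation.

Let $a=D_n/2$. For large $j$ choose a smooth even function $K$ on $\mathbb R$
with $1/m\le K\le j^2$, such that $K=1/m$ on $[0,a]$ and $K=j^2$ on
$[a+j^{-3},\infty)$. Let $b$ solve $b''=-Kb$ with $b(0)=1$ and $b'(0)=0$. Then
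$b=\cos(r/\sqrt m)$ on $[-a,a]$, and $b$ and $b'$ change by $O(1/j)$ on
$[a,a+j^{-3}]$. Hence the first positive zero $\ell$ of $b$ satisfies
$$
  a+j^{-3}<\ell\le a+j^{-3}+\pi/j.
$$
Near $\ell$ we have $b=(\kappa/j)\sin(j(\ell-r))$, where $\kappa=|b'(\ell)|$.
Therefore
$$
  g=dr^2+\kappa^{-2}b(r)^2g_{S^m},\qquad-\ell\le r\le\ell,
$$
is a smooth metric on $S^n$. Any two points lie on a closed curve made of two
meridians, so $d_g=2\ell$. This tends to $D_n$ as $j\to\infty$.

The radial and tangential sectional curvatures are $K$ and
$(\kappa^2-b'^2)/b^2$. On $[0,\ell]$ we have
$(b'^2+b^2/m)'=2bb'(1/m-K)\ge0$, so $b'^2+b^2/m\le\kappa^2$. Thus both
curvatures are at least $1/m$, and $\Ric\ge g$.

Let $\lambda$ be the first nonzero eigenvalue of $-\Delta$ on $O(n)$-invariant
functions, and let $\psi$ be an eigenfunction. The eigenvalue is simple in this
space, because $b^m$ times the Wronskian of two eigenfunctions is constant and
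vanishes at the poles. Extend the odd function $u$ from $[-a,a]$ to
$[-\ell,\ell]$ by constants. The extension has mean zero. Since
$\int_{-a}^a\sigma u'^2=2\int_{-a}^a\sigma u^2$, its Rayleigh quotient is less
than $2$. So $0<\lambda<2$.

Consider the smooth map
$$
  \mathcal F(\mu,f)=\Delta f-|\nabla f|^2+\mu f
$$
from $\mathbb R\times C^{2,1/2}$ to $C^{0,1/2}$, where both H\"older spaces
consist of invariant functions. We have $\mathcal F(\mu,0)=0$. The operator
$\mathcal F_f(\lambda,0)=\Delta+\lambda$ has kernel $\mathbb R\psi$. Its range is
$\psi^\perp$, which has codimension one and does not contain
$\mathcal F_{\mu f}(\lambda,0)\psi=\psi$. Under these conditions the theorem of
Crandall and Rabinowitz \cite[Theorem 1.7]{CR} gives zeros
$(\mu_\varepsilon,f_\varepsilon)$ of $\mathcal F$ with
$\mu_\varepsilon\to\lambda$ and $f_\varepsilon=\varepsilon\psi+o(\varepsilon)$ in
$C^{2,1/2}$ as $\varepsilon\to0$.

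Fix a small $\varepsilon\neq0$ and put $f=f_\varepsilon$ and
$\gamma=\mu_\varepsilon/2$. Then $f$ is nonconstant, it is smooth by elliptic
regularity, and $\Delta_ff=-2\gamma f$. Since $\lambda/2<1$, for small
$\varepsilon$ we have $0<\gamma<1$ and $\Ric+\Hess(f)-\gamma g>0$. By Lemma
\ref{eigen} (2), $(S^n,g,f)$ is a nontrivial shrinking Ricci-harmonic soliton.
It satisfies $\sqrt\gamma\,d_g<2\ell$, and letting $j\to\infty$ proves the
theorem.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{kahler}]
We use the soliton of Koiso \cite{Koiso90} and Cao \cite{Cao96} on the blow-up
of $\mathbb{CP}^N$ at one point, $N\ge2$, with $\gamma=1$. In the moment
coordinate $\xi\in[-1,1]$ it has the form
$$
  g=\frac{d\xi^2}{\Theta(\xi)}+\Theta(\xi)\,\theta^2+(N+\xi)g_0,\qquad f=c_N\xi.
$$
Here $g_0$ is the Fubini-Study metric of $\mathbb{CP}^{N-1}$ with
$\Ric(g_0)=Ng_0$, $\theta$ is a connection form on the Hopf bundle, $c_N\ne0$,
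and $\Theta$ is positive on $(-1,1)$ and zero at $\pm1$. The equation
$\Delta_ff=-2f$ reads
$$
  (\Theta\Pi)'=-2\xi\Pi,\qquad\Pi:=(N+\xi)^{N-1}e^{-c_N\xi}.
$$
In particular $\int_{-1}^1\xi\Pi\,d\xi=0$, so $\Pi$ is not strictly monotone.
Thus $(\log\Pi)'=(N-1)/(N+\xi)-c_N$ has a zero in $[-1,1]$, and hence
$|(\log\Pi)'|\le2/(N+1)$ on this interval. Integrating the equation from the
end point nearer to $\xi$, we get $\Theta(\xi)\ge e^{-2/(N+1)}(1-\xi^2)$.
Therefore
$$
  \delta_f=\int_{-1}^1\frac{d\xi}{\sqrt\Theta}\le\pi e^{1/(N+1)},
$$
and the right side tends to $\pi$ as $N\to\infty$.
\end{proof}

\end{document}
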